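\documentclass{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\DeclareMathOperator{\wf}{WF}
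\DeclareMathOperator{\sing}{SS}
\DeclareMathOperator{\ac}{AC}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\osupp}{\cO\text{-}\supp}

\title{Wave Front Sets of Tempered Lie Group Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a Lie group whose Levi subgroups have finite center, for instance a linear or a solvable group, and let $\pi$ be a unitary representation weakly contained in $L^2(G)$. We prove that the wave front set and the singular spectrum of $\pi$ both equal the asymptotic cone of its orbital support. Theorems of this kind were known for reductive and for nilpotent groups. The result follows from a two-sided estimate whose constants depend only on $\dim G$. The estimate also determines the wave front set of the restriction of $\pi$ to any Lie subgroup.
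\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A distribution can be regular in some cotangent directions and singular in others. H\"ormander's wave front set records the directions in which it is not smooth, and Sato's singular spectrum those in which it is not analytic. Applied to the matrix coefficients of a unitary representation $\pi$ of a Lie group $G$, these notions give closed invariant cones $\wf(\pi)\subset\sing(\pi)\subset\fg^*$, first studied by Howe \cite{How} and Kashiwara--Vergne \cite{KV}.

The orbit method predicts what these cones are. Let $\supp\pi$ be the set of irreducible representations weakly contained in $\pi$, and suppose that each $\sigma\in\supp\pi$ comes with a union $\cO_\sigma$ of coadjoint orbits. The \emph{orbital support} of $\pi$ and the \emph{asymptotic cone} of a nonempty set $\Omega\subset\fg^*$ are
\[
\osupp\pi=\bigcup_{\sigma\in\supp\pi}\cO_\sigma,\qquad
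\ac(\Omega)=\{\lim \eta_k/t_k:\ \eta_k\in\Omega,\ t_k\to\infty\}.
\]
A wave front-orbital support theorem asserts that $\wf(\pi)=\ac(\osupp\pi)$.

For abelian and compact groups such theorems are in \cite{How,KV}. Harris, He and \'Olafsson \cite{HHO} proved one, for both cones, when $G$ is a real reductive algebraic group and $\pi$ is \emph{tempered}, that is, weakly contained in $L^2(G)$. Harris and Oshima \cite{HO} treat certain nontempered families for reductive groups. Budde and Weich \cite{BW} proved the identity for $\wf(\pi)$ when $G$ is simply connected and nilpotent. They raised the question whether it holds for all groups with an orbit correspondence, and named real linear algebraic groups as a test case. We answer this for tempered representations.

\begin{theorem}\label{thm:main}
Let $G$ be a Lie group whose Levi subgroups have finite center, and let $\pi\ne0$ be a tempered unitary representation of $G$. Then
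\[
\sing(\pi)=\wf(\pi)=\ac(\osupp\pi).
\]
Here $\cO_\sigma$ is given by the Mackey--Duflo recursion, see Definition~\ref{def:orbit}.
\end{theorem}

The hypothesis on $G$ holds for all linear Lie groups, their finite covers, and all solvable Lie groups. The group need not be connected, algebraic or of type I. If $G$ is solvable, or more generally amenable, then \emph{every} unitary representation is tempered. For nilpotent and exponential groups one may take for $\cO_\sigma$ the Kirillov--Bernat orbit, and for Duflo's representations \cite{Duf82a} the orbit to which they are attached.

We deduce Theorem~\ref{thm:main} from a non-asymptotic statement. Given an inner product on $\fg$ with orthonormal basis $(X_j)$, put
\[
\delta_\pi(\xi)^2=\inf_{v\in\cH^\infty,\ \|v\|=1}\ \sum_j\|(d\pi(X_j)-i\xi(X_j))v\|^2,\qquad \xi\in\fg^*.
\]
This measures how far $\xi$ is from being a joint eigenvalue of $\fg$. Let $\|B_\xi\|$ be the norm of the form $B_\xi(X,Y)=\xi([X,Y])$, and let $d$ be the distance in $\fg^*$. Call the inner product \emph{admissible} if $|[X,Y]|\le|X||Y|$. Every inner product has an admissible multiple.

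\begin{theorem}\label{thm:quant}
For each $n$ there is a constant $C$ with the following property. For all $G$ of dimension $n$ and $\pi$ as in Theorem~\ref{thm:main}, all admissible inner products and all $\xi\in\fg^*$,
\[
C^{-1}(1+\delta_\pi(\xi))\le 1+d(\xi,\osupp\pi)+\|B_\xi\|^{1/2}\le C(1+\delta_\pi(\xi)).
\]
\end{theorem}

Letting the inner product degenerate, we obtain in Section~\ref{sec:restr} an exact asymptotic branching law for every subgroup.

The proof uses neither the character formulas of \cite{HHO} nor the Fourier estimates for matrix coefficients of \cite{BW}. We first show that $\delta_\pi$ determines both cones, so that $\sing(\pi)=\wf(\pi)$ for all unitary representations of all Lie groups. We then follow $\delta_\pi$ through Mackey's theory. Conjugation distorts the inner product without bound, so the induction needs uniformity over all admissible inner products. For induced representations this comes from a pointwise inequality. Discrete series and Weil representations are reduced to that case by tensoring with their complex conjugates. Approximate joint eigenvectors are familiar from the work of Helffer--Nourrigat \cite{HN} on nilpotent groups and from the microlocalized vectors of Nelson--Venkatesh \cite{NV}. The argument for discrete series is modelled on the intertwining of $K$-types for $p$-adic groups \cite{MP}.

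Two hypotheses remain. We do not treat nontempered representations, for which no general assignment of orbits is available even for semisimple groups. The finiteness of the center is assumed because the results quoted in Section~\ref{sec:ss} are stated in that generality.

\section{Preliminaries}

Lie groups are second countable, and simply connected groups are connected. We identify $i\fg^*$ with $\fg^*$ and write $g\xi$ for the coadjoint action. For a subalgebra $\fh\subset \fg$, the map $q:\fg^*\to\fh^*$ is restriction. The \emph{lift} of $\pi$ is its pullback to the universal cover of the identity component $G_0$.

\subsection{Wave Front Sets}

The sets $\wf(\pi)$ and $\sing(\pi)$ consist of $0$ and the closure of the union of the wave front sets, respectively singular spectra, at $e$ of all matrix coefficients. We use two criteria.

\begin{itemize}
\item[(W1)] If $\xi\notin\wf(\pi)$, there are $\phi\in C_c^\infty(\fg)$ with $\phi(0)=1$ and a neighborhood $V$ of $\xi$ such that $\|\int\phi(X)e^{-it\eta(X)}\pi(\exp X)\,dX\|=O(t^{-N})$ for every $N$, uniformly in $\eta\in V$ \cite[Theorem 1.4]{How}, \cite[Section 2]{HHO}.
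\item[(W2)] Let $f$ be continuous and let $\phi$ be a cut-off equal to $1$ near $0$. Then $\xi$ is not in the singular spectrum of $f$ at $0$ if $\int f\phi\, e^{-it\eta(X)-t|X-Y|^2}dX$ decays exponentially in $t$, uniformly for $(Y,\eta)$ near $(0,\xi)$. This is the Bros--Iagolnitzer criterion, see \cite[Section 2]{HHO}.
\end{itemize}

The function $\delta_\pi$ is $1$-Lipschitz and depends only on the lift of $\pi$. By \cite{Pou}, the infimum defining it may be taken over all $C^1$-vectors, or over any dense invariant subspace of $\cH^\infty$. Put $\Delta_\xi=-\sum_j(X_j-i\xi(X_j))^2$.

\begin{lemma}\label{lem:delta}
\begin{enumerate}
\item[(i)] If $\pi$ is weakly contained in $\bigoplus\pi_i$, then $\delta_\pi\ge\inf_i\delta_{\pi_i}$. Equality holds if the two are weakly equivalent.
\item[(ii)] For an admissible inner product, $\|B_\xi\|\le2\delta_\pi(\xi)^2+\delta_\pi(\xi)$.
\end{enumerate}
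\end{lemma}

\begin{proof}
We have $\delta_\pi(\xi)\ge c$ if and only if $\pi(\phi^**(\Delta_\xi-c^2)\phi)\ge0$ for all $\phi\in C_c^\infty(G)$. Positivity of an element of $C^*(G)$ passes to direct sums and to weakly contained representations, which proves (i).

For (ii), let $v$ be a smooth unit vector with $\langle d\pi(\Delta_\xi) v,v\rangle=\varepsilon^2$, and let $|X|=|Y|=1$. Since $d\pi([X,Y])$ is the commutator of $d\pi(X)-i\xi(X)$ and $d\pi(Y)-i\xi(Y)$, we have $|\langle d\pi([X,Y])v,v\rangle|\le2\varepsilon^2$. This inner product is within $\varepsilon$ of $i\xi([X,Y])$.
\end{proof}

\begin{proposition}\label{prop:wf}
Let $\pi\neq0$ be any unitary representation of any Lie group. Then
\[
\sing(\pi)=\wf(\pi)=\{\xi\in\fg^*:\ \liminf_{t\to\infty}\delta_\pi(t\xi)/t=0\}.
\]
\end{proposition}

\begin{proof}
Let $n=\dim G$ and suppose that the limit inferior vanishes. Choose $t_k\to\infty$, $\varepsilon_k\to0$ and unit vectors $v_k$ with $\|(d\pi(X)-it_k\xi(X))v_k\|\le\varepsilon_kt_k|X|$. Then $m_k(X)=\langle\pi(\exp X)v_k,v_k\rangle$ satisfies $m_k(X/t_k)\to e^{i\xi(X)}$. Assume $\xi\notin\wf(\pi)$, and take $\phi$ and $V$ from (W1). Let $\alpha\in C_c^\infty(V)$ with $\alpha(\xi)=1$, and let $\hat\alpha(X)=\int\alpha(\eta)e^{-i\eta(X)}d\eta$. In the identity
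\[
\int(\phi m_k)(X/t_k)\hat\alpha(X)\,dX=t_k^n\int\alpha(\eta)\int\phi(X)m_k(X)e^{-it_k\eta(X)}\,dX\,d\eta
\]
the left side tends to $(2\pi)^n$ and the right side to $0$. Hence $\xi\in\wf(\pi)$.

Now suppose that $\delta_\pi(t\xi)\ge ct$ for large $t$. We show $\xi\notin\sing(\pi)$, using cut-offs as in the usual proof of analytic elliptic regularity. Let $f(g)=\langle\pi(g)u,v\rangle$ with unit vectors $u,v$. The Friedrichs extension of $d\pi(\Delta_{t\xi})$ is at least $(ct)^2$. Applying its $(-N)$th power to $u$, we can write
\[
f=\Delta_{t\xi}^Nf_N,\qquad \|f_N\|_\infty\le(ct)^{-2N},
\]
in the sense of distributions, where the $X_j$ act as left invariant vector fields.

Work in exponential coordinates and fix a small $r>0$. Let $|Y|\le r/2$, $|\eta-\xi|\le r$ and $\psi(X)=-i\eta(X)-|X-Y|^2$. Put $N=\lfloor r^2t\rfloor\ge1$ and $L=C_0N/r$, with $C_0=C_0(n)$ large. By \cite[Theorem 1.4.2]{Hor} there is $\chi$, supported in $|X|<2r$ and equal to $1$ on $|X|\le r$, with $|\partial^\alpha\chi|\le L^{|\alpha|}$ for $|\alpha|\le2N$. Replacing a fixed cut-off by $\chi$ changes the integral in (W2) by $O(e^{-tr^2/4})$.

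Conjugating the transpose of $X_j-it\xi(X_j)$ by $e^{t\psi}$ gives, up to sign,
\[
P_j=X_j+\operatorname{div}X_j+t\,(X_j\psi+i\xi(X_j)).
\]
The coefficients are holomorphic on the complex ball of radius $3r$, and there the last bracket is $O(r)$. Suppose that $h$ is supported in $|X|<2r$ and that $|\partial^\alpha h|\le AL^{|\alpha|}$ for $|\alpha|\le k$, where $k\le2N$. By the Cauchy estimates and the Leibniz rule, multiplication by a holomorphic function $a$ replaces $A$ by at most
\[
A\sup|a|\sum_\beta\big(2N\sqrt n/(rL)\big)^{|\beta|}\le2^nA\sup|a|.
\]
So $P_jh$ satisfies the same bounds with $k-1$ in place of $k$ and $C(L+1+rt)A\le C'rtA$ in place of $A$. The constants do not depend on $r$ or $t$. Integrating by parts $2N$ times gives $|\int f\chi e^{t\psi}dX|\le(C''r/c)^{2N}$, which decays exponentially in $t$ if $r$ is small. As $r$ is independent of $u$ and $v$, (W2) yields $\xi\notin\sing(\pi)$. Since $\wf(\pi)\subset\sing(\pi)$, the proof is complete.
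\end{proof}

\subsection{Semisimple Lie Groups}\label{sec:ss}

Let $M$ be connected and semisimple with finite center, and suppose that a maximal compact subgroup $K$ contains a Cartan subgroup $T$. Let $|\cdot|_0$ be the norm given by the Killing form and the Cartan involution. Write $\fm=\ft\oplus\fq$, where $\fq=\bigoplus\fq_\alpha$ is the sum of the real root planes. We regard roots and weights, divided by $i$, as elements of $\ft^*=\fq^\perp$.

An open Weyl chamber $\cC\subset\ft^*$ determines positive roots, with half sum $\rho=\rho_c+\rho_n$ split into compact and noncompact parts. Let $\lambda\in\overline\cC$ be such that $\lambda+\rho$ is a weight of $T$. Then there is a limit of discrete series $\pi(\lambda,\cC)$, which is irreducible and unitary, or zero. We only consider the nonzero ones. For regular $\lambda$ it is the discrete series $\pi_\lambda\subset L^2(M)$. We quote three facts.

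\begin{itemize}
\item[(D1)] The representation $\pi_\lambda$ contains the $K$-type of highest weight $\Lambda=\lambda+\rho_n-\rho_c$. The highest weight of each of its $K$-types is $\Lambda$ plus a sum of positive roots \cite[Chapter XI]{KnV}.
\item[(D2)] Let $\mu\in\cC$ lie in the root lattice, and let $F_\mu$ be the finite-dimensional module of highest weight $\mu$. As a Harish-Chandra module, $\pi(\lambda,\cC)$ is a direct summand of $\pi_{\lambda+\mu}\otimes F_\mu^*$ \cite{Zuc}. By adjunction, $\pi_{\lambda+\mu}$ embeds in $\pi(\lambda,\cC)\otimes F_\mu$.
\item[(D3)] Let $S$ be any connected semisimple group with finite center. Every irreducible tempered representation of $S$ is of the form $\sigma=\Ind_P^S\kappa$ with $P$ parabolic, possibly $P=S$. The lift of $\kappa$ is a finite sum of representations $\chi_i\otimes\pi(\lambda_i,\cC_i)$. Here $\chi_i$ is a unitary character, and $\pi(\lambda_i,\cC_i)$ is inflated from the semisimple quotient of $\fp$. See \cite{KZ} for linear groups and \cite{Duc} for finite covers.
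\end{itemize}

Let $\Omega(\lambda,\cC)$ be the set of limits of convergent sequences $\eta_k\in M\lambda_k$ with $\lambda_k\in\cC$ and $\lambda_k\to\lambda$. It is a finite union of orbits, and it equals $M\lambda$ if $\lambda$ is regular. For $\sigma$ as in (D3) put
\begin{equation}\label{eq:Oss}
\cO_\sigma=S\cdot q^{-1}\Big(\bigcup_i\big(-i\,d\chi_i+\Omega(\lambda_i,\cC_i)\big)\Big).
\end{equation}
For regular infinitesimal character this is Rossmann's orbit \cite{Ros}. At singular parameters our convention is to take the limit of the orbits as sets, where Rossmann takes the limit of their measures.

\subsection{General Lie Groups}\label{sec:gen}

Let $U$ be simply connected and nilpotent, let $u\in\fu^*$, and let $T_u$ be the Kirillov representation. Let a simply connected group $R$ act on $U$ and fix $u$. Then $T_u$ has a canonical extension $W_u$ to $R\ltimes U$ \cite{Duf72}, which is constructed recursively.

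\begin{itemize}
\item[(N1)] If the largest ideal $\fv$ of $\fu$ in $\ker u$ is nonzero, $W_u$ is inflated from $R\ltimes(U/\exp\fv)$.
\end{itemize}
Otherwise either $\fu=0$ and $W_u$ is trivial, or the center of $\fu$ is a line on which $u\ne0$. In the latter case let $\fu=\fu^1\supset\dots\supset\fu^s\ne0$ be the lower central series.
\begin{itemize}
\item[(N2)] If $s\le2$, then $\fu$ is a Heisenberg algebra, possibly of dimension one, and $W_u$ is the Schr\"odinger--Weil representation.
\item[(N3)] If $s\ge3$, then $\fa=\fu^{s-1}$ is an abelian ideal. The stabilizer $\fu'$ of $a=u|_\fa$ in $\fu$ is proper. With $u'=u|_{\fu'}$ one has $W_u=\Ind_{R\ltimes U'}^{R\ltimes U}W_{u'}$.
\end{itemize}
Two properties follow along this recursion. Elements of $R$ that act trivially on $\fu$ act in $W_u$ by $\pm1$. If $X\in\fr$ acts on $\fu$ as $\ad Y$ with $Y\in\fu$, then $dW_u(X-Y)=-iu(Y)$.

Now let $G$ be simply connected with nilradical $U$, and let $u\in\fu^*$. The stabilizer of $T_u$ is the closed subgroup $H=G(u)U$. Let $\theta$ be a representation of $H$ whose restriction to $U$ is a multiple of $T_u$. Let $R$ be the universal cover of $G(u)_0$. By Schur's lemma the pullback of $\theta$ to $R\ltimes U$ is $\tau\otimes W_u$ for a representation $\tau$ of $R$, and $\fu(u)$ acts in $\tau$ by $iu$. So $\tau$ is a representation of the simply connected group $G_1$ with Lie algebra
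\[
\fg_1=\fg(u)/(\fu(u)\cap\ker u).
\]
We call $\tau$ the \emph{reduction} of $\theta$. If $\dim\fg_1=\dim\fg$, then $\fu$ is central, and so $\fg$ is reductive.

Say that a representation is \emph{of finite type} if, for every semisimple subalgebra, the center of the corresponding simply connected group acts through a finite quotient. All representations of the groups in Theorem~\ref{thm:main} have this property, by the Levi--Malcev theorem and because linear connected semisimple groups have finite center. Temperedness and finite type pass to lifts and to weakly contained representations.

\begin{lemma}\label{lem:reduction}
Let $G$ be simply connected and let $\sigma$ be irreducible, tempered and of finite type. Then $\sigma$ is weakly equivalent to $\Ind_H^G\theta$ for some $u$ and $\theta$ as above. The reduction $\tau$ is tempered and of finite type.
\end{lemma}

\begin{proof}
Let $S$ be a Levi subgroup and $L=SU$. This is a closed normal subgroup with abelian quotient. It is locally isomorphic to a real algebraic group, and hence of type I \cite{Dix}. By the Gootman--Rosenberg theorem \cite{GR}, $\sigma$ is weakly equivalent to a representation $\pi$ induced from the stabilizer of some $\sigma_0\in\hat L$, where the inducing representation restricts to a multiple of $\sigma_0$. The $L$-orbits in $\fu^*$ are locally closed, so $\sigma_0|_U$ is concentrated on a single $L$-orbit in $\hat U$. Hence $\pi|_U$ is concentrated on a single orbit $G\cdot T_u$. The imprimitivity theorem gives $\pi=\Ind_H^G\theta$.

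Let $\fs\subset\fg(u)$ be semisimple. A subgroup of finite index in the center of its simply connected group acts trivially both on $\fg$ and in $\pi$. It therefore acts trivially in $\theta$ and by signs in $W_u$. So $\tau$ is of finite type.

For temperedness we use the standard boundary argument. Let $\cB$ be the flag manifold of minimal parabolic subalgebras of $\fg/\operatorname{rad}\fg$. The action of $G/U$ on $\cB$ is amenable, because it is transitive with amenable stabilizers. The group $G_1$ is a central extension of the closed subgroup $(H/U)_0$, so it also acts amenably. Consequently every representation of $G_1$ that is covariant with a unital representation of $C(\cB)$ is tempered \cite{AD}.

On the other hand $C^*_r(G)\subset C(\cB)\rtimes_rG$. So $\pi$ is contained in a representation $\Pi$ that is covariant with a representation of $C(\cB)$. The latter commutes with $\Pi(U)$. Cutting down by a spectral projection, we may assume that $\Pi|_U$ is concentrated on $G\cdot T_u\cong G/H$. By the imprimitivity theorem for crossed products \cite{Gre}, the covariant pair is induced from a covariant pair for $(C(\cB),H)$, whose group part $\Theta$ contains $\theta$. As $C(\cB)$ commutes with $\Theta(U)$, it acts on the multiplicity space of $T_u$. There it is covariant with the reduction of $\Theta$. This reduction is therefore tempered, and it contains $\tau$.
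\end{proof}

\begin{definition}\label{def:orbit}
The \emph{orbit sets} of tempered representations of finite type are defined by the following rules, by induction on $\dim G$.
\begin{enumerate}
\item[(a)] Let $G$ be simply connected and reductive, and let $\pi$ be irreducible. Then $\pi=\chi\otimes\sigma$ with $\chi$ a character and $\sigma$ as in (D3). An orbit set is $-i\,d\chi+\cO_\sigma$, with $\cO_\sigma$ as in \eqref{eq:Oss}.
\item[(b)] Let $G$ be simply connected and not reductive, and let $\pi=\Ind_H^G\theta$. If $\Omega_\tau\subset\fg_1^*$ is an orbit set of the reduction $\tau$, then an orbit set of $\pi$ is
\[
G\cdot\{f\in\fg^*:\ f|_\fu=u,\ f|_{\fg(u)}\in\Omega_\tau\}.
\]
\item[(c)] Suppose that the lift of $\pi$ is weakly equivalent to $\bigoplus\pi_i$, where the $\pi_i$ have orbit sets $\Omega_i$ by (a) or (b). Then $G\cdot\bigcup\Omega_i$ is an orbit set of $\pi$.
\end{enumerate}
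Orbit sets exist by Lemma~\ref{lem:reduction}. For irreducible $\sigma$ we let $\cO_\sigma$ be an orbit set of $\sigma$. Our theorems hold for every such choice.
\end{definition}

Rules (a) and (b) are the two steps of Duflo's construction \cite{Duf82a,Duf82b} of the representations attached to an admissible, well polarizable orbit, and for those representations they return that orbit. For nilpotent $G$ we have $U=G$, and (b) gives the Kirillov orbit. We note from the rules that if a central element $Z\in\fg$ acts by the scalar $ic$, then $f(Z)=c$ on every orbit set.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:quant}}

For a unitary representation $\pi$ and a set $\Omega\subset\fg^*$, consider the following two estimates. They are required for \emph{all} admissible inner products, with one constant $C\ge1$:
\begin{align}
d(\xi,\Omega)&\le C(1+\delta_\pi(\xi))&&\text{for all }\xi\in\fg^*,\tag{U}\\
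\delta_\pi(\xi)&\le C(1+\|B_\xi\|)^{1/2}&&\text{for all }\xi\in\Omega.\tag{L}
\end{align}
They give an upper and a lower bound for $\wf(\pi)$. If both hold, we say that $\pi$ and $\Omega$ are \emph{matched}. Our aim is to show that every representation is matched with its orbit sets. From now on, constants depend only on the dimension, on the constants in the hypotheses, and on any parameter shown as a subscript. There are finitely many semisimple Lie algebras of each dimension, so constants may also depend on such an algebra.

Multiplying the norm on $\fg$ by $t$ divides $\delta_\pi$, $d$ and the norm of the bracket by $t$, and it divides $\|B_\xi\|$ by $t^2$. Hence it suffices to check (U) when $\delta_\pi(\xi)<1$ and (L) when $\|B_\xi\|\le1$. For the same reason both estimates extend, with a new constant, to \emph{$b$-admissible} inner products, those with $|[X,Y]|\le b|X||Y|$. Admissibility passes to subalgebras, to quotients and to pullbacks by automorphisms.

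\subsection{Induced Representations}

\begin{lemma}\label{lem:elem}
A unitary character $\chi$ is matched with $\{-i\,d\chi\}$. Each of {\rm(U)} and {\rm(L)} is preserved, with the same constant, by the following operations:
\begin{enumerate}
\item[(i)] forming sums and unions as in rule {\rm(c)};
\item[(ii)] tensoring with $\chi$ and translating $\Omega$ by $-i\,d\chi$;
\item[(iii)] inflation from a quotient $\fg/\fk$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim and (ii) are immediate, since $d\chi$ vanishes on brackets. For (i), use Lemma~\ref{lem:delta} and the following observation: $\delta_\pi(g\xi)$ and $\|B_{g\xi}\|$ equal $\delta_\pi(\xi)$ and $\|B_\xi\|$ computed for the norm $|\Ad(g)\,\cdot\,|$. For (iii), decompose $\xi=\xi_1+\xi_2$ orthogonally with $\xi_1\in\fk^\perp$. Both $\delta^2$ and $d^2$ equal their value at $\xi_1$ for the quotient, plus $|\xi_2|^2$.
\end{proof}

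Call a closed subgroup $H\subset G$ \emph{tame} if $X\in\fh$ whenever $\exp X\in H$ and all eigenvalues of $\ad X$ have modulus less than $1$. If $X$ has this property on eigenvalues, we call it \emph{small}.

\begin{lemma}\label{lem:tame}
The following subgroups are tame:
\begin{enumerate}
\item[(i)] the stabilizer of a point under an affine action whose linear part is a subquotient of the adjoint or coadjoint representation;
\item[(ii)] parabolic subgroups of semisimple groups;
\item[(iii)] $\{(zm,m):m\in M,\ z\text{ central}\}\subset M\times M$, for $M$ semisimple;
\item[(iv)] the subgroups $G(u)U$ of Section~\ref{sec:gen}.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) take the point as origin. If $X$ acts by the vector field $v\mapsto Av+c$, then $\exp X$ moves the origin to $\frac{e^A-1}{A}c$. For small $X$ this vanishes only if $c=0$.

For small $X$, the operator $\ad X$ is the principal logarithm of $e^{\ad X}$, and in particular a polynomial in it. This gives (ii) and (iii).

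In (iv), let $X$ be small and suppose that $\exp(X)g\in G(u)$ with $g\in U$. For $Y\in\fu$ and $Y'\in\fu^k$ we have
\[
\exp(X+Y+Y')\equiv\exp(X+Y)\exp\Big(\tfrac{1-e^{-\ad X}}{\ad X}Y'\Big)\pmod{\exp\fu^{k+1}}.
\]
The operator in the last factor is invertible. By induction on $k$ we find $Y\in\fu$ with $\exp(X+Y)=\exp(X)g$. The element $X+Y$ is small, because $\ad Y$ acts trivially on $\fg/\fu$ and on each $\fu^k/\fu^{k+1}$. By (i), $X+Y\in\fg(u)$.
\end{proof}

\begin{proposition}\label{prop:ind}
Let $H\subset G$ be closed. If $(\sigma,\Omega)$ satisfies {\rm(U)} for $H$, then $(\Ind_H^G\sigma,\,G\cdot q^{-1}\Omega)$ satisfies {\rm(U)}. If $H$ is tame, the same holds for {\rm(L)}.
\end{proposition}

\begin{proof}
Realize $\pi=\Ind_H^G\sigma$ by left translation on functions with
\[
F(gh)=|{\det}\Ad_{\fg/\fh}(h)|^{1/2}\sigma(h)^{-1}F(g).
\]
Smooth functions that are compactly supported modulo $H$ form a dense invariant space of smooth vectors. Put $\gamma=\frac12\tr\ad_{\fg/\fh}$, a real linear form of norm at most $\dim G$.

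\emph{Proof of {\rm(U)}.} For $Y\in\fh$ we have
\[
(d\pi(\Ad(g)Y)F)(g)=(d\sigma(Y)-\gamma(Y))F(g).
\]
The sum $\sum_j\|((d\pi(X_j)-i\xi(X_j))F)(g)\|^2$ does not depend on the orthonormal basis. Choose a basis that extends one of $\Ad(g)\fh$, and drop the other terms. Adding a real scalar to a skew-symmetric operator does not decrease the norm of any image vector. Hence the sum is at least
\[
\delta^g_\sigma(q(g^{-1}\xi))^2\,\|F(g)\|^2,
\]
where the superscript refers to the admissible norm $|\Ad(g)\,\cdot\,|$ on $\fh$. Integrating over $G/H$ gives $\delta_\pi(\xi)\ge\inf_g\delta^g_\sigma(q(g^{-1}\xi))$. Since $d^g(q(g^{-1}\xi),\Omega)=d(\xi,g\,q^{-1}\Omega)$, estimate (U) follows.

\emph{Proof of {\rm(L)}.} After conjugating the inner product we may assume that $q\xi\in\Omega$ and $\|B_\xi\|\le1$. There is a smooth unit vector $w$ with $\|(d\sigma(z)-i\xi(z))w\|\le C|z|$ for all $z\in\fh$. Let $\fq$ be the orthogonal complement of $\fh$. The Campbell--Hausdorff series, written $*$, converges uniformly for all admissible norms.

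We claim that $Y\mapsto\exp(Y)H$ is injective on the ball $\fq_r$ of some radius $r$ depending only on $\dim G$. If $Y$ and $Y'$ have the same image, then $Z=(-Y')*Y$ is small and $\exp Z\in H$. So $Z\in\fh$ by tameness. Projecting $Y=Y'*Z=Y'+Z+O(r|Z|)$ to $\fh$ gives $Z=0$, as claimed. For small $r$, the Jacobian of this chart is between $1/2$ and $2$, up to a constant factor.

Fix a bump function $\psi\in C_c^\infty(\fq_r)$. Define $F$ by $F(\exp Y)=e^{-i\xi(Y)}\psi(Y)w$, by equivariance, and by zero elsewhere. For $|X|=1$ write
\[
X=\tfrac{e^{\ad Y}-1}{\ad Y}\,y+e^{\ad Y}z,\qquad y\in\fq,\ z\in\fh,\quad |y|,|z|\le C.
\]
Then $\exp(tX)\exp Y=\exp(Y+ty)\exp(tz)$ to first order in $t$. Therefore
\[
((d\pi(X)-i\xi(X))F)(\exp Y)=e^{-i\xi(Y)}\Big(i\xi(y+z-X)\psi-\partial_y\psi+\psi\,\big(d\sigma(z)-i\xi(z)-\gamma(z)\big)\Big)w.
\]
Here $y+z-X=[Y,X']$ with $|X'|\le C$, so $|\xi(y+z-X)|\le C$. The right side thus has norm at most $C(|\psi|+|\nabla\psi|)$, and $\delta_\pi(\xi)\le C$.
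\end{proof}

\begin{remark}\label{rem:exp}
This already settles exponential groups. The representation attached to $f\in\fg^*$ is induced from the character $e^{if}$ of a subgroup $H=\exp\fh$ with $Hf=f+\fh^\perp$ \cite{Ber}. As $\exp$ is bijective, $H$ is tame. So the representation is matched with the Kirillov--Bernat orbit $Gf$, which may therefore serve as $\cO_\sigma$ in all our theorems.
\end{remark}

\subsection{Semisimple Groups}

We use the notation of Section~\ref{sec:ss}. The first two lemmas show that a bounded change of parameter has a bounded effect on both the representation and the orbit.

\begin{lemma}\label{lem:transl}
In the situation of {\rm(D2)}, $|\delta_{\pi(\lambda,\cC)}-\delta_{\pi_{\lambda+\mu}}|\le C_\mu$ for every admissible inner product.
\end{lemma}

\begin{proof}
Both $F_\mu$ and $F^*_\mu$ occur in tensor powers of $\fm_\CC$. Each therefore has an inner product for which every $X\in\fm$ acts with norm at most $k|X|$, where $k$ depends only on $\mu$. Let $F$ be one of these modules. By (D2) it suffices to prove the following: if $\pi$ and $\pi'$ are irreducible and unitary, and the Harish-Chandra module of $\pi$ embeds in that of $\pi''=\pi'\otimes F$, then $\delta_{\pi'}\le\delta_\pi+3k\sqrt{\dim M}$.

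By Harish-Chandra's theorem on admissible representations, the closure of the graph of the embedding is $M$-invariant and has no further $K$-finite vectors. So it is the graph of a closed, injective, densely defined intertwiner $\iota$. Put $A=\iota^*\iota$ and $E_s=\sqrt s\,\iota(A+s)^{-1}$. Since $\int_0^\infty x(x+s)^{-2}ds=1$ for $x>0$, the map $Ev=(E_sv)_s$ is an isometry into $L^2(\RR_+,ds/s;\cH_{\pi''})$.

Let $g=\exp tX$ with $|X|=1$, and write $\pi''(g)^*\pi''(g)=1+D$. Then $\|D\|\le e^{2k|t|}-1$. Put
\[
u=(A+s)^{-1}v,\qquad u_g=\pi(g)^{-1}(A+s)^{-1}\pi(g)v.
\]
For $z$ in the domain of $\iota$ we have
\[
\langle(1+D)\iota u_g,\iota z\rangle+s\langle u_g,z\rangle=\langle v,z\rangle=\langle\iota u,\iota z\rangle+s\langle u,z\rangle.
\]
Taking $z=u_g-u$ gives $(1-\|D\|)\|\iota z\|\le\|D\|\,\|\iota u\|$. In other words,
\[
\|\pi''(g)^{-1}E_s\pi(g)v-E_sv\|\le(2k|t|+o(t))\|E_sv\|,
\]
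uniformly in $s$. As $\|F(g)-1\|\le k|t|+o(t)$, we obtain
\[
\|E\pi(g)-(\pi'(g)\otimes1)E\|\le3k|t|+o(t).
\]
So for a smooth unit vector $v$, the unit vector $Ev$ is a $C^1$-vector of a multiple of $\pi'$. It satisfies $\|(d\pi'(X)-i\xi(X))Ev\|\le\|(d\pi(X)-i\xi(X))v\|+3k$.
\end{proof}

\begin{lemma}\label{lem:haus}
For $\lambda,\lambda'\in\overline\cC$ and every admissible inner product, the Hausdorff distance between $\Omega(\lambda,\cC)$ and $\Omega(\lambda',\cC)$ is at most $C|\lambda-\lambda'|_0$.
\end{lemma}

\begin{proof}
By passing to convergent subsequences, it suffices to treat $\lambda,\lambda'\in\cC$. The set $M\cC\cong M/T\times\cC$ is open. At a point $g\nu$, the transpose of the differential of its projection to $\cC$ is $\Ad(g):\ft\to\fm$. For $Y\in\ft$, the norm $|\Ad(g)Y|$ is at least the spectral radius of $\ad Y$, and hence at least $|Y|_0/C$. So the lift of least norm of the constant vector field $\lambda'-\lambda$ is a smooth field of length at most $C|\lambda'-\lambda|_0$. Its trajectories from $M\lambda$ stay in the closed set $M\cdot[\lambda,\lambda']$. They therefore exist up to time $1$, when they reach $M\lambda'$.
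\end{proof}

Put $\lambda_\alpha=|\langle\lambda,\alpha\rangle|$. Call $\lambda$ \emph{$N$-regular} if $\lambda_\alpha\ge N\ge1$ for all roots $\alpha$. For such $\lambda$, define $|\cdot|_\lambda$ by multiplying $|\cdot|_0$ by $\lambda_\alpha^{1/2}$ on each $\fq_\alpha$, and denote the corresponding function $\delta$ by $\delta^\lambda$. Since $\lambda_{\alpha\pm\beta}\le\lambda_\alpha+\lambda_\beta$, this norm is $C$-admissible, and
\begin{equation}\label{eq:qq}
|[X,Y]|_\lambda\le CN^{-1/2}|X|_\lambda|Y|_\lambda\qquad(X,Y\in\fq).
\end{equation}
Moreover $\|B_\lambda\|=1$, and $Y\mapsto\lambda\circ\ad Y$ is an isometry from $\fq$ onto $\fq^*=\ft^\perp$.

\begin{lemma}\label{lem:cell}
For each $b$ there are $N_b$ and $C_b$ with the following property. If $\lambda\in\cC$ is $N_b$-regular and $|\eta-\lambda|_\lambda\le b$, then $\eta\in M\lambda'$ for some $\lambda'\in\cC$ with $|\lambda'-\lambda|_0\le C_b$.
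\end{lemma}

\begin{proof}
Let $\lambda$ be $N$-regular. For $Y\in\fq$ with $|Y|_\lambda\le b+1$, the exponential series gives
\[
\eta\circ e^{\ad Y}=\lambda+\lambda\circ\ad Y+(\eta-\lambda)+\zeta\circ\ad Y,\qquad|\zeta|_\lambda\le C_b.
\]
By \eqref{eq:qq}, the map $Y\mapsto(\eta\circ e^{\ad Y})|_\fq$ differs from an isometry by at most $b+C_bN^{-1/2}$ on this ball. For large $N$ it has a zero $Y$, by Brouwer's theorem. Then $\lambda'=\eta\circ e^{\ad Y}$ lies in $\ft^*$ and is within $C_b$ of $\lambda$. It lies in $\cC$ if $N$ is large.
\end{proof}

\begin{lemma}\label{lem:lowest}
There is $N$ such that $\delta^\lambda_{\pi_\lambda}(\lambda)\le C$ whenever $\lambda$ is $N$-regular.
\end{lemma}

\begin{proof}
Let $w$ be a unit highest weight vector of the $K$-type $\Lambda$. Let $X_\alpha$ be root vectors with $|X_\alpha|_0=1$ and $\overline{X_\alpha}=\pm X_{-\alpha}$. As $|\Lambda-\lambda|_0\le C$, we have to show that $\|X_\alpha w\|^2\le C\lambda_\alpha$ for all roots $\alpha$. The commutation relations give
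\begin{equation}\label{eq:comm}
\big|\|X_\alpha w\|^2-\|X_{-\alpha}w\|^2\big|\le C\lambda_\alpha.
\end{equation}
This settles the compact roots, since $X_\gamma w=0$ for compact $\gamma>0$. It remains to bound $A=\max\|X_\beta w\|^2$, taken over the negative noncompact roots $\beta$.

For noncompact $\beta$, the vector $X_\beta w$ has components only in $K$-types $\Lambda+\beta'$ with $\beta'$ a noncompact root. By (D1), $\beta'>0$. Denote these components by $w_\beta^{\beta'}$, and put $m_{\beta'}=\max_\beta\|w^{\beta'}_\beta\|$. The Casimir operator of $K$ gives
\[
2\sum_{\gamma>0\text{ compact}}\|X_\gamma w_\beta^{\beta'}\|^2=\big(|\Lambda+\beta'+\rho_c|_0^2-|\Lambda+\beta+\rho_c|_0^2\big)\|w_\beta^{\beta'}\|^2.
\]
The left side is at most $Cm_{\beta'}^2$, because $X_\gamma w_\beta^{\beta'}$ is the component of $[X_\gamma,X_\beta]w$. If $\beta\ne\beta'$ and $w_\beta^{\beta'}\ne0$, then $\beta'-\beta$ is a sum of positive roots, so $\langle\lambda,\beta'-\beta\rangle\ge N$. The bracket on the right is $2\langle\lambda,\beta'-\beta\rangle+O(1)$. For large $N$ we conclude that
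\[
\|w_\beta^{\beta'}\|^2\le Cm_{\beta'}^2/\langle\lambda,\beta'-\beta\rangle.
\]
In particular the maximum $m_{\beta'}$ is attained at $\beta=\beta'$. By \eqref{eq:comm}, $m_{\beta'}^2\le A+C\lambda_{\beta'}$. For $\beta<0$ we have $\langle\lambda,\beta'-\beta\rangle\ge\lambda_{\beta'}$. Therefore
\[
A\le C\sum_{\beta'}(A+\lambda_{\beta'})/\lambda_{\beta'}\le CA/N+C,
\]
and $A\le C$ for large $N$.
\end{proof}

\begin{proposition}\label{prop:ss}
Every irreducible tempered representation $\sigma$ of a connected semisimple group with finite center is matched with the set \eqref{eq:Oss}.
\end{proposition}

\begin{proof}
By (D3), Lemma~\ref{lem:elem} and Proposition~\ref{prop:ind}, each of (U) and (L) holds for all $\sigma$ once it holds for all pairs $(\pi(\lambda,\cC),\Omega(\lambda,\cC))$. Adding a fixed multiple of $2\rho$ to $\lambda$ and using Lemmas~\ref{lem:transl} and \ref{lem:haus}, we may assume that $\lambda$ is $N$-regular for any fixed $N$. For (L), this reduction also uses that $\delta$ and $\|B_\xi\|$ are $1$-Lipschitz in $\xi$.

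Let $\Pi$ be the representation of $M\times M$ on the part of $L^2(M)$ on which the center of the first factor acts by the central character of $\pi_\lambda$. It is induced from a character with zero differential of the tame subgroup in Lemma~\ref{lem:tame}(iii). By Proposition~\ref{prop:ind} it is matched with
\[
\Omega_\Pi=\{(\eta,-\eta'):\ \eta\in\fm^*,\ \eta'\in M\eta\}.
\]
We use the given admissible norm on the first factor and $|\cdot|_\lambda$ on the second. The product norm is $C$-admissible, with $C$ independent of $N$.

\emph{Proof of {\rm(U)}.} Let $\delta_{\pi_\lambda}(\xi)<1$. Since $\pi_\lambda\boxtimes\overline{\pi_\lambda}\subset\Pi$, Lemma~\ref{lem:lowest} gives $\delta_\Pi(\xi,-\lambda)\le C$. So there are conjugate elements $\eta,\eta'$ with $|\eta-\xi|\le C$ and $|\eta'-\lambda|_\lambda\le C$. For large $N$, Lemma~\ref{lem:cell} shows that $\eta\in M\lambda'$ with $\lambda'\in\cC$ and $|\lambda'-\lambda|_0\le C$. By Lemma~\ref{lem:haus}, $d(\xi,M\lambda)\le C$. This proves (U) for all $\sigma$, with a constant that is now fixed.

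\emph{Proof of {\rm(L)}.} After conjugating the given norm we may assume that $\xi=\lambda$ and $\|B_\lambda\|\le1$. Since $(\lambda,-\lambda)\in\Omega_\Pi$, we have $\delta_\Pi(\lambda,-\lambda)\le C$. By the Plancherel theorem, $\Pi$ is a direct integral of representations $\sigma\boxtimes\bar\sigma$, where $\sigma$ is irreducible and tempered, with the central character of $\pi_\lambda$. By Lemma~\ref{lem:delta}, one of these satisfies
\[
\delta_\sigma(\lambda)\le C\quad\text{and}\quad\delta^\lambda_\sigma(\lambda)\le C.
\]
Apply (U) to $\sigma$ and the norm $|\cdot|_\lambda$. It shows that $\cO_\sigma$ contains some $\eta$ with $|\eta-\lambda|_\lambda\le C$. The constants so far do not depend on $N$. For large $N$, Lemma~\ref{lem:cell} therefore gives $\lambda'\in\cO_\sigma\cap\cC$ with $|\lambda'-\lambda|_0\le C$.

Identify $\fm^*$ with $\fm$ by the Killing form. Every element of \eqref{eq:Oss} then lies in a conjugate of $\fp$, whereas a regular elliptic element lies in no proper real parabolic subalgebra. So $\sigma$ is a limit of discrete series. Its parameter is regular and conjugate to $\lambda'$, and hence $\sigma=\pi_{\lambda'}$. As the central characters agree, $\lambda'-\lambda$ is in the root lattice. Write $\lambda+\mu=\lambda'+\mu'$ with bounded elements $\mu,\mu'\in\cC$ of the root lattice. Two applications of Lemma~\ref{lem:transl} give $\delta_{\pi_\lambda}(\lambda)\le\delta_\sigma(\lambda)+C\le C$.
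\end{proof}

\subsection{Nilpotent Normal Subgroups}

\begin{proposition}\label{prop:nil}
Let $H$ be simply connected with $\fh=\fr+\fu$. Here $\fu$ is a nilpotent ideal and $\fr$ is a subalgebra that fixes $u\in\fu^*$. Let $R$ be simply connected with Lie algebra $\fr$, and let $\theta$ be a representation of $H$ whose pullback to $R\ltimes U$ is $\tau\otimes W_u$. Suppose that $\tau$ factors through $\fr/(\fr\cap\ker u)$. Suppose also that, as a representation of this quotient, $\tau$ is matched with an invariant set $\Omega_\tau$ whose elements agree with $u$ on $\fr\cap\fu$. Then $\theta$ is matched with $U\Gamma$, where
\[
\Gamma=\{f\in\fh^*:\ f|_\fu=u,\ f|_\fr\in\Omega_\tau\}.
\]
\end{proposition}

\begin{proof}
We use induction on $\dim\fu$, the case $\fu=0$ being trivial. In case (N1) we pass to $\fh/\fv$. This does not change $\fr/(\fr\cap\ker u)$, and Lemma~\ref{lem:elem}(iii) finishes the step.

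In case (N3), the stabilizer $H(a)$ is tame and has Lie algebra $\fr+\fu'$. The imprimitivity theorem for $\exp\fa$ gives $\theta=\Ind_{H(a)}^H\theta'$. By its uniqueness part, $\theta'$ pulls back to $\tau\otimes W_{u'}$. Since $\fr\cap\fu=\fr\cap\fu'$, the induction hypothesis matches $\theta'$ with the corresponding set $U'\Gamma'$. For $Y\in\fa$ and $f|_\fa=a$ we have $f\circ e^{\ad Y}=f+a\circ\ad Y$. The forms $a\circ\ad Y$ vanish on $\fh(a)$, and their restrictions to $\fu$ fill out the annihilator of $\fu'$. Hence $q^{-1}\Gamma'=\exp(\fa)\Gamma$. Proposition~\ref{prop:ind} now matches $\theta$ with $H\Gamma=U\Gamma$.

There remains case (N2). Write $\fu=V\oplus\RR Z$ with $V=\ker u$, $u(Z)=1$ and $[v,w]=\omega(v,w)Z$. Then $\fr\cap\fu\subset\RR Z$. Extend $\tau$ to a representation $\tau^\flat$ of $\fr+\RR Z$ by letting $Z$ act by $i$. By Lemma~\ref{lem:elem}, $\tau^\flat$ is matched with $\{f:f|_\fr\in\Omega_\tau,\ f(Z)=1\}$. Let $s:\fh\to\mathfrak{sp}(V)$ be the action on $V\cong\fu/\RR Z$. Fix an admissible inner product on $\fh$.

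\emph{Step 1: an adapted norm on $V$.} For the quotient norm on $V$ we have $\|s(X)\|\le|X|$. Write $\omega(v,w)=\langle Av,w\rangle$, with polar decomposition $A=J|A|$. From $As(X)A^{-1}=-s(X)^{T}$ we get $\||A|s(X)|A|^{-1}\|\le|X|$. By the three lines theorem, the same bound holds for $|A|^{1/2}s(X)|A|^{-1/2}$. Thus $\|s(X)\|\le|X|$ also holds for the norm $|v|_J=||A|^{1/2}v|$, and this norm has an orthonormal symplectic basis.

Use that basis to define position and momentum operators and Hermite functions in the Schr\"odinger--Weil representation $W$. Then $dW(s(X))$ is quadratic in these operators, with coefficients at most $C|X|$.

\emph{Step 2: doubling.} Let $\fu'=V'\oplus\RR Z'$ now denote a second copy of $\fu$, on which $\fh$ acts through $s$. Put $H^\sharp=H\ltimes U'$. Give $\fh^\sharp$ the orthogonal sum of the norm on $\fh$, the norm $|\cdot|_J$ on $V'$, and $|Z'|=1$. By Step 1 it is $2$-admissible. Let $H^\sharp$ act in $\overline W$ through $s$ and $U'$, extend $\theta$ trivially to $U'$, and put $\theta^\sharp=\theta\otimes\overline W$.

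The space $W\otimes\overline W$ consists of the Hilbert--Schmidt operators. The Fourier--Weyl transform $D\mapsto(x\mapsto\tr(W(x)^{-1}D))$ identifies it with the $L^2$-sections of a line bundle on $U/\exp\RR Z\cong V$. In this picture $U$ and $U'$ act by left and right translations, and $R$ acts by automorphisms. So $\theta^\sharp$ is induced from the stabilizer of $0\in V$, which is tame by Lemma~\ref{lem:tame}(i). The Lie algebra of this stabilizer is the sum of $\fr+\RR Z$ and the diagonal copy of $\fu$ in $\fu\oplus\fu'$. The inducing representation is inflated from $\tau^\flat$. By Proposition~\ref{prop:ind}, $\theta^\sharp$ is matched with
\[
\Omega^\sharp=H^\sharp\cdot\{f:\ f|_\fr\in\Omega_\tau,\ f(Z)=1,\ f(Z')=-1,\ f|_{V'}=-f|_V\}.
\]

For $y=\omega(v,\cdot)\in V^*$ define $Q(y)\in\fh^*$ by $Q(y)(X)=\frac12\omega(s(X)v,v)$. Then $|Q(y)|\le|y|_J^2$. Expanding $f\circ e^{\ad v}$ shows that
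\[
U\Gamma=\{f:\ f(Z)=1,\ (f-Q(f|_V))|_\fr\in\Omega_\tau\}.
\]
In the same way, on the forms with $f(Z)=1=-f(Z')$, the orbits of $U\times U'$ are the level sets of $(f-Q(f|_V)+Q(f|_{V'}))|_\fr$. As $Q$ is even, we obtain
\begin{equation}\label{eq:sharp}
\Omega^\sharp=\{f:\ f(Z')=-1,\ f|_\fh+Q(f|_{V'})\in U\Gamma\}.
\end{equation}
For $\xi\in\fh^*$, let $\xi^\sharp$ be the extension that vanishes on $V'$ and has $\xi^\sharp(Z')=-1$.

\emph{Step 3: proof of {\rm(U)}.} Let $\delta_\theta(\xi)<1$. Tensoring with the Gaussian gives $\delta_{\theta^\sharp}(\xi^\sharp)\le C$, by Step 1. So there is $f\in\Omega^\sharp$ with $|f|_\fh-\xi|\le C$ and $|f|_{V'}|_J\le C$. Then $|Q(f|_{V'})|\le C$, and \eqref{eq:sharp} gives $d(\xi,U\Gamma)\le C$.

\emph{Step 4: proof of {\rm(L)}.} Let $\xi\in U\Gamma$ with $\|B_\xi\|\le1$. Then $\xi^\sharp\in\Omega^\sharp$ and $\|B_{\xi^\sharp}\|\le1$. So there is a smooth unit vector $F$ with $\|(d\theta^\sharp(X)-i\xi^\sharp(X))F\|\le C|X|$ for all $X\in\fh^\sharp$. Taking $X\in V'$ shows that the harmonic oscillator has bounded expectation in $F$. Hence there is a unit Hermite function $\phi$ of bounded degree whose partial inner product $F_\phi=\langle F,\phi\rangle\in\cH_\theta$ has norm at least $1/C$. Differentiating $\theta(h)F_\phi=\langle\theta^\sharp(h)F,\overline W(h)\phi\rangle$ gives
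\[
(d\theta(X)-i\xi(X))F_\phi=\langle(d\theta^\sharp(X)-i\xi(X))F,\phi\rangle+\langle F,d\overline W(s(X))\phi\rangle\qquad(X\in\fh).
\]
Both terms have norm at most $C|X|$. Thus $\delta_\theta(\xi)\le C$.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
We show by induction on $\dim G$ that every tempered representation of finite type is matched with each of its orbit sets, with a constant depending only on $\dim G$. Rule (a) is covered by Proposition~\ref{prop:ss} and Lemma~\ref{lem:elem}. In rule (b), $\tau$ is matched with $\Omega_\tau$ by induction. The elements of $\Omega_\tau$ agree with $u$ on $\fu(u)$, whose image in $\fg_1$ is central and acts by $iu$. Apply Proposition~\ref{prop:nil} to the lift of $\theta$, with $\fr=\fg(u)$. Then apply Proposition~\ref{prop:ind} to the tame subgroup $G(u)U$. Rule (c) does not increase the constant.

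Since $\pi$ is weakly equivalent to the sum of its support, it is matched with $\Omega=\osupp\pi$. The right inequality of the theorem follows from (U) and Lemma~\ref{lem:delta}(ii). For $\eta\in\Omega$, estimate (L) gives
\[
\delta_\pi(\xi)\le|\xi-\eta|+\delta_\pi(\eta)\le|\xi-\eta|+C(1+\|B_\xi\|+|\xi-\eta|)^{1/2}.
\]
Taking the infimum over $\eta$ gives the left inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an admissible inner product. Since $\|B_{t\xi}\|^{1/2}=O(t^{1/2})$, Theorem~\ref{thm:quant} shows that $\liminf\delta_\pi(t\xi)/t=0$ if and only if $\liminf d(t\xi,\osupp\pi)/t=0$. The latter condition means that $\xi\in\ac(\osupp\pi)$. Now apply Proposition~\ref{prop:wf}.
\end{proof}

\section{Example: Restriction to Subgroups}\label{sec:restr}

For a subgroup $H\subset G$, Howe \cite[Proposition 1.5]{How} proved that $\wf(\pi|_H)\supset q(\wf(\pi))$. The inclusion can be strict. An example is a representation of $\RR^2$ whose spectrum is the parabola $y=x^2$, restricted to the first factor. The exact answer is obtained by projecting before taking the asymptotic cone.

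\begin{theorem}\label{thm:restr}
Let $G$ and $\pi$ be as in Theorem~\ref{thm:main}, and let $H\subset G$ be any Lie subgroup. Then
\[
\sing(\pi|_H)=\wf(\pi|_H)=\ac\big(q(\osupp\pi)\big).
\]
If $H$ is closed, this cone also equals $\ac(\osupp\pi|_H)$.
\end{theorem}

\begin{proof}
Fix an admissible inner product and write $\fg=\fh\oplus\fq$ orthogonally. For $t\ge1$ put $|X+Y|_t^2=|X|^2+t^2|Y|^2$, where $X\in\fh$ and $Y\in\fq$. As $\fh$ is a subalgebra, all these norms are $2$-admissible. So the estimate of Theorem~\ref{thm:quant} holds for them with one constant.

Let $t\to\infty$. Then $d(\xi,\osupp\pi)$ tends to $d(q\xi,q(\osupp\pi))$, and $\|B_\xi\|$ tends to $\|B_{q\xi}\|$. Also $\delta_\pi(\xi)$ tends to $\delta_{\pi|_H}(q\xi)$, because the smooth vectors of $G$ form a dense $H$-invariant space of smooth vectors of $H$. Hence the estimate holds for $\pi|_H$ and $q(\osupp\pi)$, and we conclude as in the proof of Theorem~\ref{thm:main}. If $H$ is closed, then $\pi|_H$ is tempered and Theorem~\ref{thm:main} applies to it.
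\end{proof}

This is an asymptotic form, for all the groups considered here, of Fujiwara's branching law for exponential groups \cite{Fuj}. For discrete series of reductive groups, one inclusion was obtained in \cite[Corollary 1.4]{HHO}.

For instance, let $\pi$ be a discrete series of $\mathrm{SU}(1,2)$, and let $N$ be the Heisenberg subgroup of an Iwasawa decomposition. Budde and Weich \cite[Section 4]{BW} computed the closure of $q(\cO_\pi)$. In their normalization it is $\{\xi:\xi(X_{2\alpha})\ge0\}$ for holomorphic $\pi$ and the opposite half space for antiholomorphic $\pi$, where $X_{2\alpha}$ spans the center of $\mathfrak n$. They deduced that $\ac(\osupp\pi|_N)$ contains this half space. By Theorem~\ref{thm:restr}, the two are equal.

\end{document}
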